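\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Z}{\mathscr{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of the relaxation of IPM]{A Short Proof of the Relaxation Theorem for the Incompressible Porous Media Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sz\'ekelyhidi computed the relaxation of the 2D porous media equation in \cite{Sz} and showed that every admissible subsolution is a weak limit of weak solutions. We give a short, self-contained proof of these results, including the case of bounded velocity. The geometry reduces to one explicit family of segments, along which the mean velocity of one of the two phases stays constant. These segments have uniform length up to the boundary of the hull. They yield both the formula for the hull and a residual set of weak solutions, with no analysis of the faces of the hull or of their intersections.
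\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. Two fluids of equal viscosity, moving under gravity through a porous medium which fills $\Omega$, are described after normalization by the incompressible porous media equation (IPM)
\begin{align}
\partial_t\rho+\dv(\rho v)&=0,\label{IPM1}\tag{IPM1}\\
\dv v&=0,\label{IPM2}\tag{IPM2}\\
v+\nabla p&=-(0,\rho),\label{IPM3}\tag{IPM3}\\
|\rho|&=1,\label{IPM4}\tag{IPM4}
\end{align}
with $v\cdot\nu=0$ on $\partial\Omega$. Put $\D=\Omega\times(0,T)$. We call $\rho\in L^\infty(\D)$, $v\in L^\infty(0,T;L^2(\Omega))$ a weak solution with initial datum $\rho_0\in L^\infty(\Omega)$ if \eqref{IPM4} holds a.e., the flux $j=\rho v$ satisfies
\begin{equation}\label{e:w1}
\int_{\D}(\rho\,\partial_t\phi+j\cdot\nabla\phi)\,dxdt+\int_\Omega\rho_0\,\phi(\cdot,0)\,dx=0
\end{equation}
for all $\phi\in C_c^\infty(\R^2\times[0,T))$, and for a.e.\ $t$
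\begin{equation}\label{e:w2}
\int_\Omega v\cdot\nabla\phi\,dx=0,\qquad \int_\Omega(v+(0,\rho))\cdot\nabla^\perp\psi\,dx=0
\end{equation}
for all $\phi\in C^\infty(\overline\Omega)$ and $\psi\in C_c^\infty(\Omega)$.

Convex integration was first applied to IPM by D.~C\'ordoba, D.~Faraco and F.~Gancedo \cite{CFG}, following the treatment of the Euler equations in \cite{DS1}. L.~Sz\'ekelyhidi \cite{Sz} then determined the $\Lambda$-convex hull of the constitutive set, with and without a bound $\gamma$ on the velocity. He deduced that weak solutions are residual in the weak closure of the admissible subsolutions. For the flat unstable interface this links weak solutions to the relaxation of F.~Otto \cite{Otto}. The theorem underlies the constructions of mixing solutions in \cite{CCF,FS}. It was refined to hold on every time slice in \cite{CFM} and extended to unequal viscosities in \cite{Mengual}; see \cite{LM} for a recent account.

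The difficult part of the proof is finite-dimensional. One needs segments inside the hull, with directions in the wave cone, whose length degenerates only at the constitutive set. In \cite{Sz} the two hulls are computed first (Propositions 2.3 and 2.5), and the segments are obtained afterwards (Propositions 3.1 and 3.3). For bounded velocity, the boundary of the hull is divided according to which of its five inequalities are active. The segments found there are then shown to be stable, for $\gamma>2$, by a transversality argument for three circles. The bounded case in \cite{Mengual} also treats several configurations of such circles.

In this note a single lemma, valid for all $1<\gamma\le\infty$, takes the place of these four propositions. We write a state in terms of the mean velocities $a,b$ of the two phases and move it so that one of them, say $b$, does not change. What remains to be chosen is a unit vector $\omega$. Two identities show that, if the right phase is frozen, the constraint on the other one follows from two estimates on $\omega$. These are met either by normalizing $a-b$ or by solving one linear equation on the unit circle. The hull formula follows by a maximum principle. The weak solutions are then the zeros of $\int(1-\rho^2)$, and neither Baire-1 maps nor compensated compactness are needed to find them.

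The statements we prove, the reformulation of IPM and the potential for plane waves come from \cite{Sz}, which builds on \cite{CFG}. Our direction \eqref{e:dir} and the equation $u\cdot\omega=\rho$ also occur there, for boundary states, in the proofs of Propositions 2.5 and 3.3. The contribution here is the choice of $\omega$ and the estimate which make this one formula work uniformly at every state. Phase velocities are customary in two-phase flow (compare \cite{GKS}), and the description of the flux by a point of the unit disc is used in \cite{Mengual}. The category argument is the classical one with open dense sets \cite{Cellina,DM}, applied to a concave functional as in \cite{DS2,CFM}. We do not address the refinements in \cite{CFM,Mengual}.

Section \ref{s:rel} contains the segment lemma and the computation of the hull. In Section \ref{s:con} we pass from segments to weak solutions. The main result, Theorem \ref{t:main}, is proved in Section \ref{s:mix} and applied there to the unstable interface. The Appendix, which is not used elsewhere, identifies the hull with the set of weak limits.

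\section{Segments in the relaxation of IPM}\label{s:rel}

We use the state variable $z=(\rho,u,m)\in\R\times\R^2\times\R^2$, which determines the velocity and the flux through
\begin{equation}\label{e:vj}
v=\tfrac12\bigl(u-(0,\rho)\bigr),\qquad j=m-(0,\tfrac12).
\end{equation}
If $|\rho|=1$, then $j=\rho v$ is equivalent to $m=\frac12\rho u$. So IPM consists of the linear system
\begin{equation}\label{e:lin}
\partial_t\rho+\dv m=0,\qquad \dv(u-(0,\rho))=0,\qquad \curl(u+(0,\rho))=0
\end{equation}
and the constraint $z\in K_\infty$, where for $1<\gamma\le\infty$
$$
K_\gamma=\{z:\ |\rho|=1,\ m=\tfrac12\rho u,\ |u|\le\gamma\}.
$$

For an open set $\Z$ in space-time, let $W(\Z)$ be the vector space of maps
\begin{equation}\label{e:pot}
\bigl(\Delta\phi,\ (2\partial_{12}\phi,\,\partial_{22}\phi-\partial_{11}\phi),\ \nabla^\perp\psi-\partial_t\nabla\phi\bigr),\qquad \phi,\psi\in C_c^\infty(\Z).
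\end{equation}
They solve \eqref{e:lin}, because $v=-\nabla^\perp\partial_1\phi$ and $v+(0,\rho)=\nabla\partial_2\phi$. The wave cone is $\Lambda=\{z:|\rho|=|u|\}$. We shall oscillate only in directions from
$$
\Lambda_1=\{(1,\omega,\bar m):\ |\omega|=1,\ \bar m\in\R^2\}\subset\Lambda.
$$

\begin{lemma}\label{l:wave}
Let $\bar z\in\Lambda_1$ and $\chi\in C_c^\infty(\Z)$. There are a nonzero linear function $\theta(x,t)$ and maps $w_k\in W(\Z)$, supported in the support of $\chi$, such that $w_k=\chi\,\bar z\cos(k\theta)+O(1/k)$ uniformly.
\end{lemma}

\begin{proof}
Write $\omega=(\sin2\sigma,\cos2\sigma)$ and put $\xi=(\sin\sigma,\cos\sigma)$, so that $\omega=(2\xi_1\xi_2,\xi_2^2-\xi_1^2)$. In \eqref{e:pot} take
$$
\phi=-k^{-2}\chi\cos(k\theta),\qquad \psi=k^{-1}(\bar m\cdot\xi^\perp)\chi\sin(k\theta),\qquad \theta=\xi\cdot(x-t\bar m).
$$
Terms with a derivative on $\chi$ are $O(1/k)$. The others add up to $\chi\cos(k\theta)$ times $\bigl(1,\omega,(\bar m\cdot\xi^\perp)\xi^\perp+(\bar m\cdot\xi)\xi\bigr)=\bar z$.
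\end{proof}

Let $H_\gamma$ be the set of states which satisfy
\begin{gather}
|\rho|\le1,\qquad |2m-\rho u|\le1-\rho^2,\label{e:H1}\\
|u+2m|\le\gamma(1+\rho),\qquad |u-2m|\le\gamma(1-\rho),\qquad |u|^2+1-\rho^2\le\gamma^2,\label{e:H2}
\end{gather}
where \eqref{e:H2} is omitted if $\gamma=\infty$. Let $U_\gamma$ be the open set on which all these inequalities are strict. Note that $H_\gamma\cap\{|\rho|=1\}=K_\gamma$.

For $|\rho|<1$ we introduce
$$
a=\frac{u+2m}{1+\rho},\qquad b=\frac{u-2m}{1-\rho},\qquad e=\frac{a-b}{2}=\frac{2m-\rho u}{1-\rho^2}.
$$
If $z$ is an average of points of $K_\gamma$, then $a$ and $b$ are the mean values of $u$ in the phases $\rho=1$ and $\rho=-1$. We have
\begin{equation}\label{e:ab}
a=u+(1-\rho)e,\qquad b=u-(1+\rho)e.
\end{equation}
Such a state belongs to $H_\infty$ if and only if $|e|\le1$. For finite $\gamma$ it belongs to $H_\gamma$ if and only if the four numbers
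$$
E=1-|e|^2,\quad A=\gamma^2-|a|^2,\quad B=\gamma^2-|b|^2,\quad P=\gamma^2-1+\rho^2-|u|^2
$$
are nonnegative. Strict inequalities characterize $U_\gamma$. In particular \eqref{e:ab} gives
\begin{equation}\label{e:union}
z\in H_\infty\ (\text{resp. }U_\infty),\quad \gamma\ge|u|+2\quad\Longrightarrow\quad z\in H_\gamma\ (\text{resp. }U_\gamma).
\end{equation}

The next lemma is the only geometric input of the paper.

\begin{lemma}\label{l:seg}
Let $1<\gamma\le\infty$ and $0<\delta<1$. There is $\tau=\tau(\gamma,\delta)>0$ such that every $z\in H_\gamma$ with $|\rho|\le1-\delta$ admits a direction $\bar z\in\Lambda_1$ with
$$
z+s\bar z\in H_\gamma\qquad\text{for }|s|\le\tau.
$$
If $z\in U_\gamma$, this segment lies in $U_\gamma$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For a unit vector $\omega$, let
\begin{equation}\label{e:dir}
\bar z=\bigl(1,\ \omega,\ \tfrac12(\omega+b)\bigr),
\end{equation}
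and mark by a subscript $s$ the quantities belonging to $z+s\bar z$, where $|s|\le\delta/3$. Then $u_s-2m_s=(1-\rho_s)b$, that is, $b_s=b$. By \eqref{e:ab}, $(1+\rho_s)e_s=u_s-b=(1+\rho)e+s\omega$. Hence
\begin{equation}\label{e:move}
b_s=b,\qquad e_s=e+\frac{s}{1+\rho_s}(\omega-e),\qquad a_s=a+2(e_s-e).
\end{equation}
If $\gamma=\infty$, let $\omega$ be a point of the unit circle nearest to $e$. Then $|e_s-e|\le\frac12(1-|e|)$, and the lemma holds with $\tau=\delta/3$.

{\bf Step 2.} Let $\gamma<\infty$, and write $\lesssim$ for inequalities up to a factor depending only on $\gamma$ and $\delta$. Put $h=u\cdot e-\rho$. Squaring \eqref{e:ab} gives
$$
A=P+(1-\rho)^2E-2(1-\rho)h,\qquad B=P+(1+\rho)^2E+2(1+\rho)h.
$$
The reflection $(\rho,u,m)\mapsto(-\rho,u,-m)$ preserves $H_\gamma$, $U_\gamma$ and $\Lambda_1\cup(-\Lambda_1)$, and it changes the sign of $h$. So we may assume $h\le0$. As $P,B\ge0$, the two identities give
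\begin{equation}\label{e:two}
E\lesssim A,\qquad |h|\lesssim P+E.
\end{equation}
We claim that there is a unit vector $\omega$ with
\begin{equation}\label{e:omega}
|\omega-e|\lesssim E,\qquad |u\cdot\omega-\rho|\lesssim P.
\end{equation}
Granting this, \eqref{e:move}, \eqref{e:two} and the identity $P_s=P-2s(u\cdot\omega-\rho)$ yield
$$
|E_s-E|\lesssim|s|E,\qquad |A_s-A|\lesssim|s|E\lesssim|s|A,\qquad B_s=B,\qquad |P_s-P|\lesssim|s|P.
$$
Thus for $|s|\le\tau(\gamma,\delta)$ each of $E,A,B,P$ keeps at least half of its value, which proves the lemma.

{\bf Step 3.} It remains to prove \eqref{e:omega}. Let $\kappa=\frac12(\gamma^2-1)>0$, and note that $|u|\le\gamma$.

If $P\ge\kappa E$, take $\omega$ as in Step 1. Then $|\omega-e|=1-|e|\le E$, and $|u\cdot\omega-\rho|\le|h|+\gamma E\lesssim P$ by \eqref{e:two}.

If $P<\kappa E$, then $|h|\lesssim E$ and $|u|^2-\rho^2=2\kappa-P>\kappa$. There are two unit vectors with $u\cdot\omega=\rho$, and they satisfy $u^\perp\cdot\omega=\pm\sqrt{|u|^2-\rho^2}$. Choose the sign so that $(u^\perp\cdot\omega)(u^\perp\cdot e)\ge0$. The vector $d=\omega-e$ solves
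$$
u\cdot d=-h,\qquad(\omega+e)\cdot d=E.
$$
The determinant of this system has modulus $|u^\perp\cdot(\omega+e)|\ge\sqrt\kappa$. By Cramer's rule, $|d|\le(2|h|+\gamma E)/\sqrt\kappa\lesssim E$.
\end{proof}

A function $f:\R^5\to\R$ is $\Lambda$-convex if it is convex on every line with direction in $\Lambda$. The hull $K^\Lambda$ is the set of points at which every $\Lambda$-convex function that is nonpositive on $K$ is nonpositive. We recover \cite[Propositions 2.3 and 2.5]{Sz}.

\begin{proposition}\label{p:hull}
$(K_\gamma)^\Lambda=H_\gamma$ for all $1<\gamma\le\infty$.
\end{proposition}

\begin{proof}
The quadratic forms
\begin{equation}\label{e:forms}
|u|^2-\rho^2\qquad\text{and}\qquad \rho^2-\rho\,\eta\cdot u\quad(|\eta|=1)
\end{equation}
are nonnegative on $\Lambda$, hence $\Lambda$-convex. Condition \eqref{e:H1} says that $2\eta\cdot m+\rho^2-\rho\,\eta\cdot u\le1$ for all $|\eta|=1$, and the first two constraints in \eqref{e:H2} are convex. So $H_\gamma$ is an intersection of sublevel sets of $\Lambda$-convex functions. It contains $K_\gamma$, and therefore $(K_\gamma)^\Lambda$.

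For the converse we may assume $\gamma<\infty$, by \eqref{e:union}. Let $f$ be $\Lambda$-convex with $f\le0$ on $K_\gamma$. Since $\Lambda$ spans $\R^5$, $f$ is separately convex in suitable coordinates, and hence continuous \cite[Theorem 2.31]{Dac}. For $\eps>0$, consider a maximum point of $f+\eps\rho^2$ on the compact set $H_\gamma$. This function is strictly convex along the segments of Lemma \ref{l:seg}, so the point has $|\rho|=1$ and lies in $K_\gamma$. Thus $f\le\eps$ on $H_\gamma$ for every $\eps>0$.
\end{proof}

\begin{remark}
Lemma \ref{l:seg} and Proposition \ref{p:hull} hold with the same proofs for $u,m\in\R^n$, $n\ge2$. In Step 3 one chooses $\omega$ in a plane containing $u$ and $e$.
\end{remark}

\section{From Segments to Weak Solutions}\label{s:con}

Let $\Z$ be a nonempty bounded open subset of $\R^2\times\R$ or $\T^2\times\R$, with points $y=(x,t)$.

\begin{theorem}\label{t:baire}
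Let $1<\gamma\le\infty$, and let $X_0$ be a nonempty bounded subset of $L^2(\Z;\R^5)$ consisting of continuous maps $\Z\to U_\gamma$. Assume that $z+w\in X_0$ whenever $z\in X_0$, $w\in W(\Z)$ and $z+w$ takes values in $U_\gamma$. Let $X$ be the weak closure of $X_0$, with the weak topology. Then
$$
\{z\in X:\ z(y)\in K_\gamma\text{ for a.e. }y\in\Z\}
$$
is a dense $G_\delta$ subset of $X$.
\end{theorem}

\begin{proof}
The space $X$ is compact and metrizable. Its elements satisfy the convex constraints $|\rho|\le1$ and $|u|\le\gamma$. The functional
$$
J(z)=\int_\Z(1-\rho^2)\,dy
$$
is nonnegative and upper semicontinuous on $X$, so the sets $\{J<1/n\}$ are open. By Baire's theorem it suffices to show that they are dense, and that $\{J=0\}$ is the set in the statement.

{\bf Step 1.} Clearly $J(z)=0$ if $z\in K_\gamma$ a.e. Conversely, let $J(z)=0$, so that $|\rho|=1$ a.e., and take $z_k\in X_0$ with $z_k\rightharpoonup z$. Then $\int|\rho_k-\rho|^2\le2\int(1-\rho\rho_k)\to0$. Consequently $2m_k-\rho_ku_k\rightharpoonup2m-\rho u$ in $L^1$, while $|2m_k-\rho_ku_k|\le1-\rho_k^2\to0$ in $L^1$. Hence $2m=\rho u$, and $z\in K_\gamma$ a.e.

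{\bf Step 2.} Let $N\subset X$ be open and nonempty, and suppose that $\mu=\inf_{N\cap X_0}J$ is positive. Put $\delta=\mu/(4|\Z|)$ and take $\tau=\tau(\gamma,\delta)$ from Lemma \ref{l:seg}. Given $z\in N\cap X_0$, consider the open set $V=\{y\in\Z:|\rho(y)|<1-\delta\}$. Since $\mu\le J(z)\le|V|+2\delta|\Z|$, we have $|V|\ge\mu/2$.

By Lemma \ref{l:seg} and the continuity of $z$, each point of $V$ has a neighbourhood on which a single $\bar z\in\Lambda_1$ satisfies $z(y)+[-\tau,\tau]\bar z\subset U_\gamma$. Cover a compact subset of $V$ of measure greater than $\mu/4$ by cubes of a sufficiently fine grid. This gives finitely many closed cubes $Q_i\subset V$ with disjoint interiors, and directions $\bar z_i\in\Lambda_1$, such that each $z(Q_i)+[-\tau,\tau]\bar z_i$ is a compact subset of $U_\gamma$. Choose smooth cutoffs $0\le\chi_i\le1$, supported in the interior of $Q_i$, with $\sum_i\int\chi_i^2>\mu/4$. Lemma \ref{l:wave} provides
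$$
w_k=\tau\sum_i\chi_i\,\bar z_i\cos(k\theta_i)+O(1/k)\ \in W(\Z),
$$
supported in $\bigcup_iQ_i$. For large $k$ the map $z+w_k$ takes values in $U_\gamma$, and so belongs to $X_0$. Since $w_k\rightharpoonup0$, it also belongs to $N$. Therefore
$$
\mu\le\lim_{k\to\infty}J(z+w_k)=J(z)-\frac{\tau^2}{2}\sum_i\int\chi_i^2\,dy\le J(z)-\frac{\tau^2\mu}{8}.
$$
Taking the infimum over $z\in N\cap X_0$ gives a contradiction. So $\mu=0$, and $N$ meets every set $\{J<1/n\}$.
\end{proof}

No element of $X_0$ has $|\rho|=1$ a.e., yet each is a weak limit of elements which do. The theorem therefore always produces infinitely many different densities. A first consequence is the result of \cite{CFG} in the form of \cite[Theorems 3.2 and 3.4]{Sz}.

\begin{theorem}\label{t:torus}
For every $T>0$ there are infinitely many distributional solutions $(\rho,v)\in L^\infty(\T^2\times\R)$ of \eqref{IPM1}--\eqref{IPM3} which vanish for $t\notin(0,T)$ and satisfy $|\rho|=1$ a.e.\ in $\T^2\times(0,T)$.
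\end{theorem}

\begin{proof}
Fix $1<\gamma<\infty$. Let $\Z=\T^2\times(0,T)$, and let $X_0$ consist of the maps in $W(\Z)$ with values in the bounded set $U_\gamma$. Then $0\in X_0$, and Theorem \ref{t:baire} applies. Extended by zero, each $z\in X$ solves \eqref{e:lin} on $\T^2\times\R$, and $v+(0,\rho)$ is a spatial gradient. If $z\in K_\gamma$ a.e.\ in $\Z$, then $m-\rho v=(0,\frac12)\mathbf 1_{(0,T)}(t)$ has zero divergence, which gives \eqref{IPM1}.
\end{proof}

\section{Mixing of the Two Fluids}\label{s:mix}

We return to $\D=\Omega\times(0,T)$ and fix $\rho_0\in L^\infty(\Omega)$ and $1<\gamma\le\infty$.

\begin{definition}\label{d:sub}
A map $z\in L^\infty(\D;\R^5)$ is a $\gamma$-admissible subsolution with mixing zone $\Z$, where $\Z\subset\D$ is open, if
\begin{enumerate}
\item the fields $\rho,v,j$ given by \eqref{e:vj} satisfy \eqref{e:w1} and \eqref{e:w2};
\item $z$ is continuous on $\Z$, with values in $U_\gamma$;
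\item $z\in K_\gamma$ a.e.\ in $\D\setminus\Z$.
\end{enumerate}
\end{definition}

Since $m-\frac12\rho u=j-\rho v+\frac12(0,1-\rho^2)$, the case $\gamma=\infty$ is \cite[Definition 4.1]{Sz}, where the flux is denoted by $m$. Finite $\gamma$ corresponds to the variant with bounded velocity in \cite[Remark 4]{Sz}. Both that remark and \cite[Theorem 4.2]{Sz} are contained in the following theorem.

\begin{theorem}\label{t:main}
Let $\hat z$ be a $\gamma$-admissible subsolution with mixing zone $\Z$. Let $X_0$ be the set of $\gamma$-admissible subsolutions with mixing zone $\Z$ which agree with $\hat z$ a.e.\ outside $\Z$, and let $X$ be its weak closure in $L^2(\D)$. Then $X$ is compact and metrizable. For all $z$ in a residual subset of $X$, the pair $(\rho,v)$ is a weak solution of \eqref{IPM1}--\eqref{IPM4} with initial datum $\rho_0$, and $|2v+(0,\rho)|\le\gamma$ a.e.

In particular, if $\Z\neq\emptyset$, there are infinitely many weak solutions which agree with $(\hat\rho,\hat v)$ outside $\Z$, and a sequence of them satisfies $\rho_k\overset{*}{\rightharpoonup}\hat\rho$ in $L^\infty(\D)$.
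\end{theorem}

\begin{proof}
We may assume $\Z\ne\emptyset$. Conditions \eqref{e:w1}, \eqref{e:w2} and $|\rho|\le1$ define a closed convex subset of $L^2(\D)$, so they hold throughout $X$. As $\Omega$ is simply connected, \eqref{e:w2} says that for a.e.\ $t$ the field $v+(0,\rho)$ is the gradient of an $H^1$ function, and that $v$ is orthogonal to all such gradients. Hence $\int_\Omega|v|^2=-\int_\Omega\rho v_2$, and
$$
\|v\|_{L^\infty(0,T;L^2(\Omega))}\le|\Omega|^{1/2}\qquad\text{for all }z\in X.
$$
On $X_0$ we also have $2|m|\le|u|+1$, so $X_0$ is bounded in $L^2(\D)$.

Adding an element of $W(\Z)$ does not affect \eqref{e:w1}, \eqref{e:w2} or the values outside $\Z$. Thus Theorem \ref{t:baire} applies, once we identify elements of $X$ with their restrictions to $\Z$. It gives a residual set of $z\in X$ with $z\in K_\gamma$ a.e.\ in $\Z$, and hence a.e.\ in $\D$. For these $z$ we have $|\rho|=1$, $j=\rho v$ and $|u|\le\gamma$. The last assertion follows by approximating $\hat z\in X$.
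\end{proof}

\begin{remark}
By \eqref{e:union}, an $\infty$-admissible subsolution is $\gamma$-admissible for $\gamma=\|\hat u\|_{L^\infty}+2$. So the approximating solutions can always be chosen with uniformly bounded velocities.
\end{remark}

We end with the example from \cite{Sz}, written so that it covers all $T>0$. Let $\Omega=(-1,1)^2$, $\rho_0=\operatorname{sign}x_2$ and $0<\alpha<1$. With $\ell(t)=\min\{1,2\alpha t\}$, set $\hat v=0$ and
$$
\hat\rho=\max\Bigl\{-1,\min\Bigl\{1,\frac{x_2}{2\alpha t}\Bigr\}\Bigr\},\qquad
\hat\jmath=\Bigl(0,\,-\frac{(\ell^2-x_2^2)_+}{4\alpha t^2}\Bigr).
$$
These fields are bounded, and locally Lipschitz for $t>0$. They satisfy $\partial_t\hat\rho+\dv\hat\jmath=0$ and $\hat\jmath\cdot\nu=0$ on $\partial\Omega$, and $\hat\rho(\cdot,t)\to\rho_0$ in $L^1$ as $t\to0$. This gives \eqref{e:w1}, and \eqref{e:w2} holds because $\hat\rho$ is independent of $x_1$.

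Outside $\Z=\D\cap\{|x_2|<2\alpha t\}$ we have $|\hat\rho|=|\hat u|=1$ and $\hat\jmath=0$, so $\hat z\in K_\gamma$. In $\Z$ we have $\hat\jmath=-\beta(0,1-\hat\rho^2)$ for a function $0<\beta\le\alpha$, whence
$$
e=(0,1-2\beta),\qquad a=\bigl(0,1-2\beta(1-\hat\rho)\bigr),\qquad b=\bigl(0,2\beta(1+\hat\rho)-1\bigr)
$$
and $P=\gamma^2-1$. Thus $|e|<1$ and $|a|,|b|<3$, so the subsolution is $3$-admissible. Theorem \ref{t:main} yields infinitely many weak solutions with $|v|\le2$ which start from the unstable flat interface and have $\hat\rho$ as a weak limit.

\section{Appendix}

For completeness we show that $H_\gamma$ is also the relaxation in the sense of weak limits, as in \cite[Proposition 2.4]{Sz}. Let $\Z\subset\R^3$ be an open ball. Call $S\subset\R^5$ stable if every weak $L^2(\Z)$ limit of a sequence of $S$-valued solutions of \eqref{e:lin} is $S$-valued a.e.

We use Tartar's theorem on compensated compactness \cite{Tartar}. Suppose that $z_k\rightharpoonup z$ in $L^2(\Z)$ solve a homogeneous first order linear system with constant coefficients, and that a quadratic form $q$ is nonnegative on the amplitudes of its nonconstant plane wave solutions. Then $\int\chi\,q(z)\le\liminf\int\chi\,q(z_k)$ for all nonnegative $\chi\in C_c(\Z)$.

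\begin{proposition}
For $1<\gamma\le\infty$, $H_\gamma$ is the smallest stable set containing $K_\gamma$.
\end{proposition}

\begin{proof}
If a plane wave for \eqref{e:lin} has nonzero spatial frequency, its amplitude satisfies $u-(0,\rho)\perp u+(0,\rho)$, and so lies in $\Lambda$. Otherwise the amplitude has $\rho=0$. In both cases the forms \eqref{e:forms} are nonnegative. By the description of $H_\gamma$ in the proof of Proposition \ref{p:hull}, with $\eta$ in a countable dense set, $H_\gamma$ is stable.

Let $S\supset K_\gamma$ be stable. Sequences of constants show that $S$ is closed. By \eqref{e:union} it suffices to treat $\gamma<\infty$. For $z_0\in U_\gamma$, Theorem \ref{t:baire} applied to the $U_\gamma$-valued maps in $z_0+W(\Z)$ shows that $z_0\in S$.

Finally, $U_\gamma$ is dense in $H_\gamma$, because $(r\rho,ru,r^2m)\in U_\gamma$ for $z\in H_\gamma$ and $0<r<1$. Indeed, $r^2|2m-\rho u|<1-r^2\rho^2$ and $r^2(|u|^2-\rho^2)<\gamma^2-1$, while
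$$
|ru\pm2r^2m|=r\Bigl|\tfrac{1+r}2(u\pm2m)+\tfrac{1-r}2(u\mp2m)\Bigr|\le r\gamma(1\pm r\rho)<\gamma(1\pm r\rho).\qedhere
$$
\end{proof}

\end{document}
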